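\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xn}{(x_n)_{n\in\mathbb{N}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}[1]{(\!(#1)\!)}

\begin{document}

\title[Poissonian correlations and uniform distribution]{A short proof that Poissonian correlations of any order imply uniform distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Hauke and Zafeiropoulos. The first says that Poissonian correlations of a single order $k\gs 2$ force uniform distribution. We deduce it from one factorial moment and H\"older's inequality. The second is the quantitative form of the first, and bounds the correlations from below by the $k$-th moment of a limiting density. We obtain it, together with its singular case, from a single inequality. Neither proof compares correlations of different orders.
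\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}
Fix an integer $k\gs 2$ and a sequence $\xn$ of points of $[0,1]$. To a compactly supported function $f$ on $\bR^{k-1}$ one attaches the \emph{$k$-th order correlation function}
\[
R_k(f,N)=\frac1N\sum_{\substack{i_1,\ldots,i_k\ls N\\ \text{distinct}}} f\big(N\sd{x_{i_1}-x_{i_2}},\ldots,N\sd{x_{i_1}-x_{i_k}}\big),
\]
where $\sd{x}$ is the representative of $x$ modulo $1$ in $(-\frac12,\frac12]$. When $f$ is the indicator function of the cube $[-s,s]^{k-1}$, we write $R_k(s,N)$. The correlations of order $k$ are called \emph{Poissonian} if
\begin{equation}\label{poisson}
\lim_{N\to\infty}R_k(f,N)=\int_{\bR^{k-1}}f(y)\dd y\qquad\text{for every } f\in C_c(\bR^{k-1}).
\end{equation}

Condition \eqref{poisson} only concerns points at distance $\mathcal O(1/N)$ from each other. Nevertheless, it forces the sequence to be \emph{uniformly distributed}: the proportion of the first $N$ terms that fall into any subinterval of $[0,1]$ tends to the length of that subinterval. The case $k=2$ came first.

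\begin{thmA}
Every sequence with Poissonian pair correlations is uniformly distributed.
\end{thmA}

This is due to Aistleitner, Lachmann and Pausinger \cite{alp} and, independently, to Grepstad and Larcher \cite{gl}. Other proofs can be found in \cite{steinerberger,marklof,weak}. The extension to all orders is the main theorem of Hauke and Zafeiropoulos \cite{hz}.

\begin{theorem}[{\cite[Theorem 1.1]{hz}}]\label{main}
Let $k\gs2$. Every sequence in $[0,1]$ with Poissonian correlations of order $k$ is uniformly distributed.
\end{theorem}

They also proved a quantitative form, which for $k=2$ goes back to \cite{alp}. It concerns the \emph{asymptotic distribution functions} of $\xn$, that is, the pointwise limits
\begin{equation}\label{Gdef}
G(x)=\lim_{j\to\infty}\frac1{N_j}\#\{n\ls N_j: x_n\in[0,x]\},\qquad 0\ls x\ls1,
\end{equation}
along sequences of integers $N_1<N_2<\cdots$.

\begin{theorem}[{\cite[Theorem 1.2]{hz}}]\label{main2}
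Let $k\gs 2$, let $\xn$ be any sequence in $[0,1]$, and suppose that \eqref{Gdef} holds.
\begin{itemize}
\item[(i)] Unless $G$ is absolutely continuous, $R_k(s,N_j)\to\infty$ as $j\to\infty$, for every $s>0$.
\item[(ii)] For absolutely continuous $G$, the density $g=G'$ satisfies
\begin{equation}\label{moment}
\int_0^1g(x)^k\dd x\ \ls\ \limsup_{s\to\infty}\,\limsup_{j\to\infty}\frac{R_k(s,N_j)}{(2s)^{k-1}},
\end{equation}
where the value $\infty$ is allowed.
\end{itemize}
\end{theorem}

Theorem \ref{main2} contains Theorem \ref{main}. Indeed, \eqref{poisson} gives $R_k(s,N)\to(2s)^{k-1}$, so every limiting distribution has a density with $\int g^k\ls1=\int g$, and strict convexity leaves only $g=1$.

The purpose of this note is to give simpler proofs of both theorems. Theorem \ref{main} is proved directly in Section \ref{sec2}, and Theorem \ref{main2} in Section \ref{sec3}. The two sections are independent of each other, and they use neither Theorem A nor any result of \cite{hz}.

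\subsection{Relation to earlier proofs}
For $k\gs3$, the only earlier proofs we know are those in \cite{hz}. The later paper \cite{weak} treats higher orders at the coarser scales $N^{-\beta}$, $\beta<1$, where tuples with repeated indices are negligible. Cohen \cite{cohen} studies a different statistic, built from higher order differences.

In \cite{hz}, Theorem \ref{main} is reduced to a statement about pairs by admitting repeated indices. The extra tuples are sorted by set partitions, and are then controlled by an inequality between correlations of consecutive orders, proved with three shifted partitions of the circle. For Theorem \ref{main2}, integrated correlation functions are in addition localised to dyadic intervals and rescaled. Part (i) then takes a covering argument, and part (ii) takes martingale convergence and a truncation.

We need none of these steps. Repeated indices are handled by the one-line inequality \eqref{falling} below. In place of localisation, we bound $\frac1N\sum_{n\ls N}\varphi(x_n)$ by a multiple of the $L^{k/(k-1)}$ norm of an arbitrary continuous function $\varphi\gs0$. By duality, such a bound produces the density and estimates it at the same time.

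Several ingredients are borrowed. Counting points in a short moving window, and testing this count against a continuous function, is Marklof's method for $k=2$ \cite[Section~2]{marklof}. The limit of the factorial moment in \eqref{factorial} is \cite[Theorem 1.5(i)]{hz}. It is not applied to uniform distribution there, and we rederive it by Fubini's theorem. The neighbour counts $z_i$ of Section \ref{sec3}, and the two counting identities we use for them, also occur in \cite{hz}. Finally, the weights $w_i$ and the Cauchy--Schwarz step \eqref{decaen} come from de Caen's lower bound for the probability of a union \cite{decaen}. Their use together with H\"older's inequality is what shortens the proof of Theorem \ref{main2}.

\subsection{Notation}
We regard the $x_n$ as points of the circle $\bT=\bR/\mathbb Z$, which carries the Lebesgue measure $\lambda$ and the distance $\|x-y\|=|\sd{x-y}|$. The exponent conjugate to $k$ is $q=k/(k-1)$. Once $s>0$ and $N>2s$ are given, we put
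\[
B_i=\Big\{t\in\bT:\|t-x_i\|\ls\frac{s}{2N}\Big\},\qquad F(t)=\sum_{i\ls N}\one_{B_i}(t).
\]
Thus each $B_i$ is an arc of length $s/N$, and $F(t)$ is the number of these arcs that contain $t$. Terms $o(1)$ refer to $N\to\infty$ with $s$ and the test functions fixed.

We write $[z]_m=z(z-1)\cdots(z-m+1)$. For integers $z\gs0$ and $m\gs1$,
\begin{equation}\label{falling}
z\ls [z]_m^{1/m}+m-1.
\end{equation}
This is trivial if $z<m$, and otherwise each factor of $[z]_m$ is at least $z-m+1$.

\section{Proof of Theorem \ref{main}}\label{sec2}

Fix $s>0$, let $J=[-s/2,s/2]$, and consider the test function
\[
f(y_2,\ldots,y_k)=\int_J\one_J(u+y_2)\cdots\one_J(u+y_k)\dd u .
\]
It is continuous and supported in $[-s,s]^{k-1}$. Integrating first in $y_2,\ldots,y_k$ shows that $\int f=s^k$.

If $N>2s$ and $u\in J$, the point $t=x_{i_1}+u/N$ of $B_{i_1}$ lies in $B_{i_r}$ exactly when $u+N\sd{x_{i_1}-x_{i_r}}\in J$. Moreover, $[F(t)]_k$ counts the ordered $k$-tuples of distinct indices whose arcs all contain $t$. Hence, by \eqref{poisson},
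\begin{equation}\label{factorial}
\int_\bT[F(t)]_k\dd t=\sum_{\substack{i_1,\ldots,i_k\ls N\\ \text{distinct}}}\lambda(B_{i_1}\cap\cdots\cap B_{i_k})=R_k(f,N)=s^k+o(1).
\end{equation}
By \eqref{falling} with $m=k$ and the triangle inequality, $\|F\|_{L^k}\ls s+k-1+o(1)$.

For continuous $\varphi:\bT\to\bR$, uniform continuity and H\"older's inequality now give
\[
\frac1N\sum_{n\ls N}\varphi(x_n)=\frac1s\int_\bT\varphi(t)F(t)\dd t+o(1)\ls\Big(1+\frac{k-1}{s}\Big)\|\varphi\|_{L^q}+o(1).
\]
As $s$ is arbitrary, the upper limit of the left-hand side is at most $\|\varphi\|_{L^q}$. Take $\varphi=1+\varepsilon\psi$, where $\psi:\bT\to\bR$ is continuous and $\varepsilon>0$. Since $\|1+\varepsilon\psi\|_{L^q}=1+\varepsilon\int_\bT\psi+\mathcal O(\varepsilon^2)$, letting $\varepsilon\to0$ yields
\[
\limsup_{N\to\infty}\frac1N\sum_{n\ls N}\psi(x_n)\ls\int_\bT\psi(t)\dd t .
\]
The same holds for $-\psi$. So the averages of every continuous $\psi$ converge to its integral, which is equivalent to uniform distribution \cite[Chapter 1, \S1]{kn}. \qed

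\section{Proof of Theorem \ref{main2}}\label{sec3}

Theorem \ref{main2} involves only cubes, so the test function of Section \ref{sec2} is not available. We apply H\"older's inequality to a sum over the points instead of an integral over the circle.

\subsection{A bound for the limiting density}
Both parts of the theorem come from the following estimate.

\begin{proposition}\label{key}
Suppose that \eqref{Gdef} holds, and let $s>0$ be such that
\[
L(s):=\frac{k-1}{s}+\liminf_{j\to\infty}\frac1{s^2}\int_0^sR_k(\sigma,N_j)^{\frac1{k-1}}\dd\sigma
\]
is finite. Then $G(x)=\int_0^xg(t)\dd t$ for a function $g\gs0$ with $\int_0^1g(t)^k\dd t\ls L(s)^{k-1}$.
\end{proposition}

\begin{proof}
For $N>2s$ and $i\ls N$, define
\[
z_i(\sigma)=\#\Big\{n\ls N:\|x_n-x_i\|\ls\frac\sigma N\Big\},\qquad
d_i=\frac1{s^2}\int_0^sz_i(\sigma)\dd\sigma,\qquad
w_i=\int_{B_i}\frac{\mathrm dt}{F(t)} .
\]
Grouping tuples by their first index gives $R_k(\sigma,N)=\frac1N\sum_i[z_i(\sigma)-1]_{k-1}$, and \eqref{falling} gives $z_i\ls[z_i-1]_{k-1}^{1/(k-1)}+k-1$. By Minkowski's integral inequality, therefore,
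\begin{equation}\label{dbound}
\Big(\frac1N\sum_{i\ls N}d_i^{\,k-1}\Big)^{\frac1{k-1}}\ls\frac{k-1}{s}+\frac1{s^2}\int_0^sR_k(\sigma,N)^{\frac1{k-1}}\dd\sigma .
\end{equation}

The weight $w_i$ is the length that $B_i$ receives when each point of the circle is shared equally among the arcs containing it. The shares $\one_{B_i}(t)/F(t)$ add up to $1$ on $\bigcup_iB_i$. Hence, for any continuous $\varphi:\bT\to[0,\infty)$, uniform continuity gives
\begin{equation}\label{riemann}
\sum_{i\ls N}w_i\,\varphi(x_i)^q\ls\int_\bT\varphi(t)^q\dd t+o(1).
\end{equation}
Next, $N\lambda(B_i\cap B_n)=\max(s-N\|x_n-x_i\|,0)$ is the contribution of the index $n$ to $\int_0^sz_i(\sigma)\dd\sigma$. Summing over $n$, we find $N\int_{B_i}F=s^2d_i$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{decaen}
Nw_id_i=\frac{N^2}{s^2}\int_{B_i}\frac{\mathrm dt}{F(t)}\int_{B_i}F(t)\dd t\gs1 .
\end{equation}
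Using \eqref{decaen}, H\"older's inequality and $k/q=k-1$, we obtain
\[
\frac1N\sum_{i\ls N}\varphi(x_i)\ls\frac1N\sum_{i\ls N}\varphi(x_i)(Nw_i)^{1/q}d_i^{1/q}
\ls\Big(\sum_{i\ls N}w_i\,\varphi(x_i)^q\Big)^{1/q}\Big(\frac1N\sum_{i\ls N}d_i^{\,k-1}\Big)^{1/k}.
\]

Pointwise convergence of distribution functions implies weak convergence, so by \eqref{Gdef} the measures $\frac1{N_j}\sum_{i\ls N_j}\delta_{x_i}$ converge weakly to a probability measure $\mu$ on $\bT$. Insert \eqref{dbound} and \eqref{riemann} into the last display, and take the lower limit along $N=N_j$. The result is
\[
\int_\bT\varphi\dd\mu\ls L(s)^{1/q}\,\|\varphi\|_{L^q}\qquad\text{for all continuous }\varphi\gs0 .
\]
Applying this to $|\varphi|$, we see that $\varphi\mapsto\int\varphi\dd\mu$ extends from $C(\bT)$ to a functional on $L^q$ of norm at most $L(s)^{1/q}$. The dual of $L^q$ is $L^k$, so $\mu$ has a density $g$ with $\int g^k\ls L(s)^{k/q}=L(s)^{k-1}$. In particular, $\mu$ has no atoms. Weak convergence therefore applies to intervals, and gives $G(x)=\int_0^xg(t)\dd t$.
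\end{proof}

\subsection{Proof of Theorem \ref{main2}}
(i) As $R_k(\sigma,N)$ is non-decreasing in $\sigma$,
\begin{equation}\label{onescale}
sL(s)\ls k-1+\liminf_{j\to\infty}R_k(s,N_j)^{\frac1{k-1}} .
\end{equation}
If $R_k(s,N_j)$ does not tend to infinity for some $s>0$, then $L(s)$ is finite, and $G$ is absolutely continuous by Proposition \ref{key}.

(ii) We may assume that the right-hand side of \eqref{moment} is finite. Let $c>0$ be any number such that $c^{k-1}$ exceeds it, and put $\rho(r)=\limsup_jR_k(r,N_j)^{1/(k-1)}$. Then $\rho(r)\ls2cr$ for all large $r$. Since $\rho$ is non-decreasing, there is a constant $C$ with $\rho(r)\ls2cr+C$ for all $r>0$. For $s\in\bN$, bounding the integral in $L(s)$ by an upper Riemann sum gives
\[
L(s)\ls\frac{k-1}{s}+\frac1{s^2}\sum_{r=1}^s\rho(r)\ls c+\frac{c+C+k-1}{s}.
\]
Applying Proposition \ref{key} and letting $s\to\infty$, we get $\int_0^1g^k\ls c^{k-1}$. This proves \eqref{moment}. \qed

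\begin{rmk}
Proposition \ref{key} and \eqref{onescale} also give a bound at each fixed scale. If $G$ is absolutely continuous, then
\[
\liminf_{j\to\infty}R_k(s,N_j)^{\frac1{k-1}}\gs s\Big(\int_0^1g(x)^k\dd x\Big)^{\frac1{k-1}}-(k-1)\qquad\text{for every }s>0 .
\]
In particular, the conclusion of (i) persists when $G$ has a density that is not in $L^k$. For $k=2$ and $g=1$ the right-hand side is $s-1$. At integer $s$, this agrees with the sharp lower bound for arbitrary sequences given by Wei\ss{} \cite[Theorem 1.1]{weiss}.
\end{rmk}

\end{document}
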